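# Cellularity of hermitian K-theory without homotopy invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Röndigs, Spitzweck and Østvær proved that hermitian K-theory and Witt theory are cellular in the stable $\mathbb A^1$-homotopy category when 2 is invertible. Kumar and Röndigs removed the hypothesis on 2. We remove the $\mathbb A^1$-localization. In the category of non-$\mathbb A^1$-invariant motivic spectra over any qcqs derived scheme, Bott-periodic hermitian K-theory is built from even powers of $\mathbb P^1$. The spectra representing the Grothendieck–Witt and Witt theory of classical forms are cellular if and only if 2 is invertible on the base.

## 1. Introduction

Let $T$ be the suspension spectrum of $(\mathbb P^1,\infty)$. A motivic spectrum is *cellular* if it lies in the localizing subcategory generated by the tensor powers $T^q$, $q\in\mathbb Z$ [DI].

### Previous results

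Röndigs, Spitzweck and Østvær [RSØ] proved that hermitian K-theory $\mathrm{KQ}$ and Witt theory $\mathrm{KQ}[\eta^{-1}]$ are cellular in $\mathrm{SH}(S)$. Their base $S$ is regular, noetherian, separated and finite-dimensional, with 2 invertible. They use the geometric model of Panin and Walter [PW].

Calmès, Harpaz and Nardin [CHN] constructed $\mathrm{KQ}$ over all qcqs schemes. Kumar and Röndigs [KR, Theorems 2.2 and 2.3], building on [Ku], proved that it has the same geometric model and is cellular in $\mathrm{SH}(S)$ for every such $S$. This is the best previous result.

The category $\mathrm{SH}(S)$ sees only the $\mathbb A^1$-localization of Grothendieck–Witt theory. Annala, Hoyois and Iwasa [AI, AHI, AHI2] introduced a larger category $\mathrm{MS}_S$, with a symmetric monoidal localization $L_{\mathbb A^1}\colon \mathrm{MS}_S\to \mathrm{SH}(S)$. Hoyois and Land [HL] constructed the following objects of $\mathrm{MS}_S$:

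- $\mathrm{KO}$, representing the Grothendieck–Witt theory of classical forms;
- $\mathrm{KW}=\mathrm{KO}[\eta^{-1}]$, representing their Witt theory (L-theory);
- the Bott periodization $\mathrm{KO}[\beta^{-1}]$, which on ordinary schemes represents homotopy symmetric Grothendieck–Witt theory.

Both $\mathrm{KO}$ and $\mathrm{KO}[\beta^{-1}]$ have $\mathbb A^1$-localization $\mathrm{KQ}$.

### New results

Call an object of $\mathrm{MS}_S$ *even* if it lies in the smallest full subcategory that contains $0$ and all $T^{2k}$, $k\in\mathbb Z$, and is closed under extensions and filtered colimits (hence under retracts). Call it *lisse* if it lies in the localizing subcategory generated by the dualizable objects. Even implies cellular, and cellular implies lisse.

For a group scheme $G$, let $BG$ be the pointed presheaf $U\mapsto B(G(U))$. Put $B\mathrm{Sp}=\operatorname{colim}_n B\mathrm{Sp}_{2n}$. Let $S$ be any qcqs derived scheme.

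**Theorem A.** *In $\mathrm{MS}_S$ there is an equivalence*
$$\mathrm{KO}[\beta^{-1}]\simeq\operatorname{colim}_n\ T^{-4n-2}\otimes\Sigma^\infty_{\mathbb P^1}B\mathrm{Sp},$$
*and $\mathrm{KO}[\beta^{-1}]$ is even. In particular, $\mathrm{KO}[\beta^{-1}]$ and $\mathrm{KW}[\beta^{-1}]$ are cellular in $\mathrm{MS}_S$.*

**Theorem B.** *The following are equivalent:*

1. *2 is invertible on $S$;*
2. *$\mathrm{KO}$ is cellular in $\mathrm{MS}_S$;*
3. *$\mathrm{KW}$ is cellular in $\mathrm{MS}_S$;*
4. *$\mathrm{KW}$ is lisse in $\mathrm{MS}_S$.*

*Moreover, over a field or a Dedekind domain, $\mathrm{KO}[\beta^{-1}]$ is the initial commutative $\mathrm{KO}$-algebra whose underlying motivic spectrum is cellular.*

**Theorem C.** *For every split reductive group $G$, the spectrum $\Sigma^\infty_{\mathbb P^1}BG_+$ is cellular in $\mathrm{MS}_S$. For $G=\mathrm{Sp}_{2n}$ it is even, with one cell $T^{2(j_1+\dots+j_n)}$ for each sequence $0\le j_1\le\dots\le j_n$.*

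Applying $L_{\mathbb A^1}$ to Theorem A recovers the cellularity theorems of [RSØ] and [KR], neither of which we use. Cellularity does not lift along $L_{\mathbb A^1}$ in general: by Theorem B, $\mathrm{KO}$ over $\mathbb Z$ is a counterexample. Theorem B also shows that, for classical forms, the hypothesis on 2 in [RSØ] is necessary as well as sufficient.

There is one partial overlap with recent work. Burghardt [Bu] shows that over a regular base the sphere in $\mathrm{MS}$ becomes $\mathbb A^1$-invariant after inverting the positive residue characteristics. For $\mathbb Q$-schemes, cellularity of $\mathrm{KO}$ therefore also follows from [Bu] and [RSØ]. His results suggest a second route over $\mathbb Z[1/2]$ as well. They do not give 2-primary cellularity at points of characteristic 2, and we do not use them.

### Method

The proof in [RSØ] uses homotopy purity and contracts affine bundles. These steps are unavailable in $\mathrm{MS}$. We replace them by a twisted version of the weighted homotopy invariance of [AHI, Theorem 1.5(iii)], proved with elementary transformations of $\mathbb P^1$-bundles (§3). The Bruhat decomposition then gives Theorem C (§4). The induction over multiples of the tautological symplectic bundle in §4 is borrowed from [RSØ]. Theorem A is proved in §5. The obstruction in characteristic 2 (§6) comes from a comparison theorem of Schlichting and the stable connectivity theorem.

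## 2. Conventions and quoted results

We use $\infty$-categories. A presheaf is a presheaf of spaces on smooth finitely presented $S$-schemes. We write $X/X'$ for the cofibre of $X'_+\to X_+$. The bundle of lines in $E$ is $\mathbb P(E)$, and $\mathrm{Th}(E)=\mathbb P(E\oplus\mathcal O)/\mathbb P(E)$. Representations are finite free modules, identified with their total spaces.

Let $\mathcal C$ be the category of Nisnevich sheaves of spectra. The category $\mathrm{MS}_S$ is obtained from $\mathcal C$ by turning blowup squares of smooth schemes with smooth centres into pushouts, and then $\otimes$-inverting $P=\Sigma^\infty(\mathbb P^1,\infty)$. Let $F\colon\mathcal C\to\mathrm{MS}_S$ be the resulting symmetric monoidal functor, and let $\Gamma$ be its right adjoint. For a pointed presheaf $Z$, put
$$M(Z)=F\Sigma^\infty Z=\Sigma^\infty_{\mathbb P^1}Z.$$
An *$M$-equivalence* is a map inverted by $M$. Zariski-local equivalences are examples.

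The full subcategory $\mathrm{SH}(S)\subset\mathrm{MS}_S$ of $\mathbb A^1$-invariant objects is closed under limits and colimits [AHI2, §6]. Base change and $L_{\mathbb A^1}$ are symmetric monoidal and preserve colimits. Hence they preserve even, cellular and lisse objects.

We use four facts from [AHI, Theorems 1.4, 1.5 and §3].

- **(M1)** The inclusion $\mathbb A^1\to\mathbb P^1$ and the constant map with value $0$ induce homotopic maps $M(\mathbb A^1_+)\to M(\mathbb P^1_+)$.
- **(M2)** The Mayer–Vietoris map of sheaves $\partial\colon\mathbb P^1\to\Sigma\mathbb G_m$ has a retraction after applying $M$.
- **(M3)** The inclusion $(\mathbb A^\infty\smallsetminus0)_+\to\mathbb A^\infty_+$ is an $M$-equivalence.
- **(M4)** There is a zigzag of $M$-equivalences between $\mathrm{Th}(E)\wedge\mathrm{Th}(E')$ and $\mathrm{Th}(E\oplus E')$, natural for isomorphisms of bundles and base change. In particular, $M(\mathbb P^n/\mathbb P^{n-1})\simeq T^n$.

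**Lemma 2.1.** *The points $0,\infty\colon\mathbf 1\to M(\mathbb P^1_+)$ are homotopic. The diagonal $T\to T\otimes T$ is null.*

*Proof.* By (M1), the points $0$ and $1$ are homotopic. Automorphisms of $\mathbb P^1_{\mathbb Z}$ permute $0,1,\infty$ arbitrarily, which gives the first claim.

Let $U_i=\mathbb P^1\smallsetminus\{i\}$ for $i=0,1$, pointed at $\infty$. By (M1) and the first claim, $M(U_i)\to T$ is null. So $T\to M(\mathbb P^1/U_i)$ has a retraction. The composite
$$\mathbb P^1\to\mathbb P^1\wedge\mathbb P^1\to\mathbb P^1/U_0\wedge\mathbb P^1/U_1$$
factors through $\mathbb P^1/(U_0\cup U_1)$, which is Zariski-locally trivial. The second arrow has a retraction after applying $M$, so the first becomes null. ∎

The commutative algebra $\mathrm{KO}$ is defined over $\mathbb Z$ and pulled back to $S$. We use the following facts from [HL, §1 and Theorem 1.4].

- **(K1)** $T^n\otimes\mathrm{KO}$ represents classical $\mathcal O[n]$-valued Grothendieck–Witt theory $\mathrm{GW}^{[n]}$, and $T^n\otimes\mathrm{KW}$ represents the corresponding L-theory. On ordinary schemes these are the shifted genuine symmetric theories. For affine $U$, the spaces $\Omega^\infty\mathrm{GW}^{[2]}(U)$ and $\Omega^\infty\mathrm{GW}^{[4]}(U)$ are the group completions of the groupoids of nondegenerate alternating and quadratic forms, respectively.
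- **(K2)** There is an element $\beta\colon T^4\to\mathrm{KO}$ lifting the fourth power of the Bott element. On ordinary schemes, $\mathrm{KO}\to\mathrm{KO}[\beta^{-1}]$ represents the comparison with homotopy symmetric Grothendieck–Witt theory. It is an equivalence over $\mathbb Z[1/2]$.
- **(K3)** $L_{\mathbb A^1}\mathrm{KO}=\mathrm{KQ}$. Over a regular noetherian base of finite dimension, $L_{\mathbb A^1}\mathrm{KO}=\mathrm{KO}[\beta^{-1}]$.

Two further results, needed only for Theorem B, are stated in §6. By base change, it suffices to prove Theorems A and C over $\mathbb Z$. In §§3–4 the base is $\mathbb Z$.

## 3. Quotients by tori

### Untwisting

For a presheaf $X$ and a list $L=(L_1,\dots,L_r)$ of line bundles on $X$, put
$$X[L]=\mathbb P(L_1\oplus\mathcal O)\times_X\dots\times_X\mathbb P(L_r\oplus\mathcal O).$$
Let $n\ge1$, and let $D\subset\mathbb P^n$ be the hyperplane at infinity. Given integers $a_1,\dots,a_r$, put
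$$W=(X\times\mathbb P^n)\big[L_1\boxtimes\mathcal O(a_1D),\dots,L_r\boxtimes\mathcal O(a_rD)\big].$$
Let $W_D$ be its restriction to $X\times D$. Its restriction to $X\times\mathbb A^n$ is $X[L]\times\mathbb A^n$.

**Lemma 3.1.** *There is an equivalence*
$$M(W/W_D)\simeq M(X[L]_+)\otimes M(\mathbb P^n/D)$$
*compatible with the maps from $M((X[L]\times\mathbb A^n)_+)$ to both sides.*

*Proof.* This is clear if all $a_i$ vanish. It therefore suffices to compare $W$ with the presheaf $W'$ obtained by increasing one $a_i$ by 1.

Suppose first that $X$ is a smooth scheme. Let $Y\to X\times\mathbb P^n$ be the fibre product of the other $r-1$ factors. Let $Y_D\subset Y$ be the preimage of $D$, a smooth divisor. For some line bundle $N$ on $Y$,
$$W=\mathbb P_Y(N\oplus\mathcal O),\qquad W'=\mathbb P_Y(N(Y_D)\oplus\mathcal O).$$
Let $\widetilde W\subset W\times_YW'$ be the scheme of pairs of lines such that the map $N\oplus\mathcal O\to N(Y_D)\oplus\mathcal O$ carries the first line into the second. If $f$ is a local equation of $Y_D$, then in fibre coordinates $[u:v]$ and $[u':v']$ it is given by
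$$u'v=fuv'.$$
Thus $\widetilde W\to W$ is the blowup in $C=\{f=v=0\}$, and $\widetilde W\to W'$ is the blowup in $C'=\{f=u'=0\}$. Both centres are isomorphic to $Y_D$.

Let $\Delta=\{f=v=0\}$ and $\Delta'=\{f=u'=0\}$ be the two exceptional divisors in $\widetilde W$. Let $\partial\widetilde W=\Delta\sqcup_{\Delta\cap\Delta'}\Delta'$ be their union as presheaves. The projections $\Delta'\to W_D$ and $\Delta\cap\Delta'\to C$ are isomorphisms. Hence the left square in
$$\begin{array}{ccccc}\Delta&\to&\partial\widetilde W&\to&\widetilde W\\ \downarrow&&\downarrow&&\downarrow\\ C&\to&W_D&\to&W\end{array}$$
is a pushout. The outer rectangle is a smooth blowup square. So the right square becomes a pushout in $\mathrm{MS}$.

The same argument applies to $W'$, with $\Delta$ and $\Delta'$ exchanged. We obtain $M$-equivalences
$$W/W_D\longleftarrow\widetilde W/\partial\widetilde W\longrightarrow W'/W'_D.$$
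They are compatible with the maps from $X[L]\times\mathbb A^n$, because both blowups are isomorphisms over $\mathbb A^n$.

The construction commutes with base change in $X$. It therefore makes sense for every presheaf $X$, and the resulting zigzag is the colimit of the zigzags for smooth schemes mapping to $X$. Since $M$ preserves colimits, the lemma follows. ∎

### Homotopy orbits

Let $G$ be a smooth affine group scheme. For a pointed $G$-presheaf $Z$, put
$$M_G(Z)=M\big(|G^\bullet_+\wedge Z|\big)=\big|M(G_+)^{\otimes\bullet}\otimes M(Z)\big|.$$
Thus $M_G(S^0)=M(BG_+)$. We use three formal properties.

- **(O1)** $M_G$ preserves colimits and inverts equivariant maps that are $M$-equivalences. This is clear from the formula.
- **(O2)** Let $K\subset G$ be a smooth closed subgroup such that $G/K$ is a scheme and $G\to G/K$ has Zariski-local sections. Let $Y\to G/K$ be a smooth $G$-map with fibre $Y_0$ over the base point. Then $M_K(Z\wedge Y_{0+})\simeq M_G(Z\wedge Y_+)$. Indeed, the map to $Y$ from the balanced product of presheaves $G\times^KY_0$ is a Zariski-local equivalence.
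- **(O3)** If a smooth $G$-scheme $Y$ has a $\mathbb Z$-point, then $M_G(Z)\simeq|M_G(Z\wedge Y^{\bullet+1}_+)|$. Indeed, $|Y^{\bullet+1}|$ is sectionwise contractible.

For a split torus $H$, torsors are Zariski-locally trivial. Hence $M_H(Y_+)=M([Y/H]_+)$, where $[Y/H]$ is the quotient stack.

Fix a split torus $H$ and a cocharacter $\lambda$. Call a representation *positive* if $\langle\lambda,\chi\rangle>0$ for all its weights $\chi$, and *negative* if $\langle\lambda,\chi\rangle<0$ for all of them.

**Proposition 3.2.** *Let $Y=\prod_{i=1}^r\mathbb P(\psi_i\oplus1)$ for arbitrary characters $\psi_i$ of $H$.*

*(a) If $V$ is positive, the projection $M_H((V\times Y)_+)\to M_H(Y_+)$ is an equivalence.*

*(b) $M_H(Y_+)$ is cellular.*

*Proof.* (a) Write $V=\bigoplus_j\chi_j$ and $d_j=\langle\lambda,\chi_j\rangle>0$. A point of $X=[V/H]$ is an $H$-torsor $Q$ with sections $s_j$ of the line bundles $\chi_j(Q)$. Putting $L_i=\psi_i(Q)$, we have $[(V\times Y)/H]=X[L]$. The zero section
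$$z\colon M([Y/H]_+)\to M(X[L]_+)$$
has the projection as a left inverse. It suffices to show that $z$ also has a right inverse.

Let $\epsilon$ be the canonical section of $\mathcal O(\infty)$ on $\mathbb P^1$. Using the product of $H$-torsors, define
$$h\colon X\times\mathbb P^1\to X,\qquad (Q,(s_j))\longmapsto\big(Q\cdot\lambda(\mathcal O(\infty)),\ (\epsilon^{d_j}s_j)\big).$$
Over $\mathbb A^1$ the section $\epsilon$ trivializes $\mathcal O(\infty)$, so $h$ restricts to the projection. Over $\infty$ all the sections $\epsilon^{d_j}s_j$ vanish, so $h$ factors through $[0/H]\subset X$.

The pullback $W$ of $X[L]$ along $h$ has the form considered in Lemma 3.1, with $n=1$ and $a_i=\langle\lambda,\psi_i\rangle$. Let $\tilde h\colon W\to X[L]$ be the projection. Its restriction to the fibre $W_0$ over $0\in\mathbb P^1$ is an equivalence. Its restriction to $W_\infty$ factors through the zero section $[Y/H]\to X[L]$.

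By Lemma 3.1, the map $M(W_{0+})\to M(W/W_\infty)$ is the tensor product of $M(X[L]_+)$ with the point $0\colon\mathbf 1\to T$. It is null by Lemma 2.1. Hence $M(W_{0+})\to M(W_+)$ factors through $M(W_{\infty+})$. Composing with $\tilde h$, we see that an equivalence $M(W_{0+})\to M(X[L]_+)$ factors through $z$. So $z$ has a right inverse.

(b) Write $H=\mathbb G_m^s$, and let it act on $(\mathbb A^\infty)^s$ by scaling each factor. Then $M_H(Y_+)$ is a retract of $M_H((Y\times(\mathbb A^\infty)^s)_+)$. By (M3) and (O1), the latter is
$$\operatorname{colim}_nM_H\big((Y\times(\mathbb A^{n+1}\smallsetminus0)^s)_+\big).$$
Each term has the form $M(X[L]_+)$, where $X$ is a product of projective spaces and each $L_i$ is an external product of bundles $\mathcal O(a)$.

We show that all such objects are cellular, by induction on the relative dimension of $X$. In dimension zero the object is $(\mathbf 1\oplus T)^{\otimes r}$. Otherwise write $X=X'\times\mathbb P^n$ with $n\geq1$, and $L_i=L_i'\boxtimes\mathcal O(a_i)$. Lemma 3.1 and (M4) give a cofibre sequence
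$$M\big((X'\times\mathbb P^{n-1})[L]_+\big)\to M(X[L]_+)\to M(X'[L']_+)\otimes T^n.$$
Its outer terms are cellular by induction. ∎

Define the *$\lambda$-good* pointed $H$-presheaves to be the smallest class with the following properties:

- it contains all $(V\times Y)_+$ as in Proposition 3.2;
- if an equivariant map is an $M$-equivalence, its source is good if and only if its target is;
- if two terms of an equivariant cofibre sequence are good, so is the third.

The generators are closed under smash products, and smash products preserve cofibre sequences and $M$-equivalences. So smash products of good objects are good.

**Corollary 3.3.** *If $Z$ is $\lambda$-good, then $M_H(Z)$ is cellular, and $M_H(Z\wedge V_+)\to M_H(Z)$ is an equivalence for every positive $V$.*

*Proof.* Both assertions hold for the generators by Proposition 3.2. By (O1) they are preserved by the two closure operations. ∎

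## 4. Reductive groups

Call a smooth $H$-scheme $Y$ *$\lambda$-paved* if it has a cover by $H$-stable opens $O_1,\dots,O_m$ with equivariant isomorphisms $O_i\cong V_i\times N_i$, where $V_i$ is positive, $N_i$ is negative, and
$$O_i\cap(O_1\cup\dots\cup O_{i-1})=V_i\times(N_i\smallsetminus0).$$

**Lemma 4.1.** *If $Y$ is $\lambda$-paved, then $Y_+$ is $\lambda$-good.*

*Proof.* Put $Y_i=O_1\cup\dots\cup O_i$. By Zariski excision, $Y_i/Y_{i-1}$ is equivariantly $M$-equivalent to $V_{i+}\wedge N_i/(N_i\smallsetminus0)$. Decompose $N_i$ into weight lines $\ell$. Then $N_i/(N_i\smallsetminus0)$ is Zariski-locally equivalent to the smash product of the $\ell/(\ell\smallsetminus0)$. By excision again,
$$\ell/(\ell\smallsetminus0)\to\mathbb P(\ell\oplus1)/\ell^{-1}$$
is an $M$-equivalence, where $\ell^{-1}=\mathbb P(\ell\oplus1)\smallsetminus\{0\}$ has the opposite weight. Since $\ell^{-1}$ is positive, the target is good. Induction on $i$ finishes the proof. ∎

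Let $G$ be split reductive with split maximal torus $H$. Suppose $\lambda$ is *regular*, meaning that it pairs nontrivially with every root. Let $B=HU$ be the Borel subgroup whose roots are positive on $\lambda$, and let $U^-$ be the opposite unipotent subgroup.

**Lemma 4.2.** *The flag scheme $G/B$ is $\lambda$-paved. So is $\mathbb P(R)$, if $R$ is a sum of characters of $H$ with distinct values on $\lambda$.*

*Proof.* For $\mathbb P(R)$, order the coordinates by increasing $\lambda$-weight and take $O_i=\{x_i\ne0\}$. The $j$-th coordinate axis of this chart is negative exactly when $j<i$. This gives the required paving.

For $G/B$ we use the standard Bruhat charts [Ja, II.1 and II.13]. For $w$ in the Weyl group, put
$$O_w=wU^-B/B,\qquad V_w=U\cap wU^-w^{-1},\qquad N_w=U^-\cap wU^-w^{-1}.$$
The map $(u,u')\mapsto uu'wB$ is an $H$-equivariant isomorphism $V_w\times N_w\cong O_w$. As products of root subgroups, $V_w$ and $N_w$ are isomorphic as $H$-schemes to a positive and a negative representation.

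On geometric points, the locus $u'=1$ is the Bruhat cell $C_w=BwB/B$. In general, $uu'wB$ lies in the same cell as $u'wB$. The opposite cell $U^-wB/B$ meets $C_v$ only if $v\ge w$, and meets $C_w$ only in $wB$. So every point with $u'\neq1$ lies in a cell $C_v$ with $v>w$.

Enumerate the Weyl group as $w_1,w_2,\dots$ by nonincreasing length. Then $O_{w_1}\cup\dots\cup O_{w_i}$ has the same geometric points as $C_{w_1}\cup\dots\cup C_{w_i}$. The intersection of $O_{w_i}$ with the earlier charts is therefore the open subscheme $\{u'\ne1\}$. ∎

**Theorem 4.3.** *Let $G$ be split reductive, let $\lambda$ be regular, and let $Z$ be a pointed $G$-presheaf that is $\lambda$-good as an $H$-presheaf.*

*(a) $M_G(Z)$ is cellular.*

*(b) If a $G$-scheme $V$ is isomorphic as an $H$-scheme to a positive representation, then $M_G(Z\wedge V_+)\to M_G(Z)$ is an equivalence.*

*Proof.* By (O3) and (O2), $M_G(Z)$ is the realization of a simplicial object with terms $M_B(Z\wedge(G/B)^p_+)$. Applying the same properties to $B/H$, each of these is the realization of a simplicial object with terms
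$$M_H\big(Z\wedge(G/B)^p_+\wedge(B/H)^q_+\big).$$
These descriptions are natural in $Z$. As an $H$-scheme, $B/H\cong U$ is a positive representation. By Lemmas 4.1 and 4.2, the argument of $M_H$ is good. Both claims now follow from Corollary 3.3. ∎

### The symplectic group

Let $R_n$ be the standard representation of $\mathrm{Sp}_{2n}$, and let $\Theta_n=\mathrm{Th}(R_n)$. For $m\ge0$, put
$$A(n,m)=M_{\mathrm{Sp}_{2n}}(\Theta_n^{\wedge m}).$$
Thus $A(0,m)=\mathbf 1$ and $A(n,0)=M(B\mathrm{Sp}_{2n,+})$. The origin defines an equivariant map $e\colon S^0\to\Theta_n$.

**Proposition 4.4.** *For $n\ge1$ and $m\geq 0$ there is a cofibre sequence*
$$T^{2m}\otimes A(n-1,m)\to A(n,m)\xrightarrow{\ e\ }A(n,m+1).$$

*Proof.* Write $G=\mathrm{Sp}_{2n}$, $G'=\mathrm{Sp}_{2n-2}$, $R=R_n$ and $Z=\Theta_n^{\wedge m}$. Fix a regular $\lambda$. The weights of $R\oplus1$ take distinct values on $\lambda$. By Lemmas 4.1 and 4.2, $Z$ is both $\lambda$-good and $(-\lambda)$-good.

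Let $\ell\subset R$ be the highest weight line. Let $\Pi\supset B$ be its stabilizer, with Levi subgroup $\Lambda=\mathbb G_m\times G'$. Then $G/\Pi=\mathbb P(R)$. We compute the cofibre of $e$ in three steps.

*Step 1: passage to $\Pi$.* The cofibre of $S^0\to\Theta_n$ is $\mathbb P(R\oplus1)/(\mathbb P(R)\sqcup\{0\})$. By blowup excision, we may replace $\mathbb P(R\oplus1)$ by its blowup at $0$, and replace $\{0\}$ by the exceptional divisor. This blowup is an equivariant $\mathbb P^1$-bundle over $\mathbb P(R)$. Its fibre over $\ell$ is $\mathbb P(\ell\oplus1)$, which the two divisors meet in $\infty$ and $0$. By (O2), the cofibre of $A(n,m)\to A(n,m+1)$ is
$$M_\Pi(Z\wedge J),\qquad J=\mathbb P(\ell\oplus1)/(\{0\}\sqcup\{\infty\}).$$

*Step 2: passage to $\Lambda$.* As an $H$-scheme, $\Pi/\Lambda$ is the unipotent radical of $\Pi$, hence a positive representation. Also $Z\wedge J$ is $\lambda$-good. By (O2) and Theorem 4.3(b) for $\Lambda$, every projection $(\Pi/\Lambda)^{p+1}\to\Pi/\Lambda$ is inverted by $M_\Pi(Z\wedge J\wedge(-)_+)$. So the simplicial object in (O3) is constant, and
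$$M_\Pi(Z\wedge J)\simeq M_\Lambda(Z\wedge J).$$

*Step 3: passage to $G'$.* Apply Theorem 4.3(b) for $\Lambda$ twice: to $V=\ell$ with $\lambda$, and to $V=\ell^{-1}$ with $-\lambda$. It shows that $M_\Lambda(Z\wedge-)$ inverts the map
$$J\to\mathbb P(\ell\oplus1)/(\ell\sqcup\ell^{-1}).$$
The charts $\ell$ and $\ell^{-1}$ cover $\mathbb P(\ell\oplus1)$, with intersection $\ell\smallsetminus0=\Lambda/G'$. So the target is Zariski-locally equivalent to $\Sigma(\Lambda/G')_+$, equivariantly. By (O2),
$$M_\Lambda(Z\wedge J)\simeq\Sigma M_{G'}(Z).$$
Finally, $R$ restricts to $R_{n-1}\oplus1\oplus1$ on $G'$. So (M4) gives $M_{G'}(Z)\simeq T^{2m}\otimes A(n-1,m)$. ∎

**Proof of Theorem C.** The first claim is Theorem 4.3(a) with $Z=S^0$.

Let $n\ge1$. The origin of $\mathbb P(R_n\oplus1)$ is joined by a line to a point of $\mathbb P(R_n)$. By Lemma 2.1, $M(e)$ is null when the action is forgotten. So $\operatorname{colim}_j\Theta_n^{\wedge j}$ is $M$-equivalent to a point, and (O1) gives $\operatorname{colim}_jA(n,j)=0$. Consequently,
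$$A(n,m)\simeq\operatorname{colim}_{j\ge m}\operatorname{fib}\big(A(n,m)\to A(n,j)\big).$$
This exhaustive filtration starts at zero. By Proposition 4.4, its successive quotients are $T^{2j}\otimes A(n-1,j)$ for $j\ge m$.

By induction on $n$, the spectrum $A(n,m)$ is even, with one cell $T^{2(j_1+\dots+j_n)}$ for each sequence $m\le j_1\le\dots\le j_n$. Take $m=0$. ∎

## 5. The geometric model

For $E\in\mathrm{MS}_S$, put $E_n=\Gamma(T^n\otimes E)$. The counits $F(E_n)\to T^n\otimes E$ give, by adjunction, structure maps $\sigma\colon P\otimes E_n\to E_{n+1}$.

The next lemma is formal. We include a proof because $\mathrm{MS}$ is defined by symmetric monoidal inversion, not by a telescope. The relation of this issue to the plus construction is known; compare [BEH+, Appendix A].

**Lemma 5.1.** *The natural map $\operatorname{colim}_nT^{-n}\otimes F(E_n)\to E$ is an equivalence.*

*Proof.* Let $\mathcal C_1$ be the localization of $\mathcal C$ imposing smooth blowup excision, so that $\mathrm{MS}_S=\mathcal C_1[P^{-1}]$. Let $\mathfrak A_6$ be the alternating group, and let $K$ be the fibre of the plus construction $B\mathfrak A_6\to B\mathfrak A_6^+$. The space $K$ is acyclic, and $\pi_1K\to\mathfrak A_6$ is surjective. Permuting factors gives a $K$-indexed diagram with value $P^{\otimes6}$, and a map
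$$q\colon P^{\otimes6}\to\operatorname{colim}_KP^{\otimes6}.$$

Every colimit-preserving symmetric monoidal functor out of $\mathcal C_1$ that makes $P$ invertible also inverts $q$. Indeed, the classifying space of the automorphisms of an invertible object has abelian fundamental group. A map from an acyclic space to such a space is null. So the image diagram is constant, and $\Sigma^\infty K_+$ is the sphere spectrum.

Let $\mathcal C_2$ be the symmetric monoidal localization of $\mathcal C_1$ at $q$. By the universal properties, $\mathrm{MS}_S=\mathcal C_2[P^{-1}]$. The map $q$ is invariant under $\pi_1K$ up to homotopy. So in $\mathcal C_2$ every even permutation of $P^{\otimes6}$ is homotopic to the identity. This applies in particular to the cyclic permutation of $(P^{\otimes2})^{\otimes3}$.

When the cyclic permutation of its third power is homotopic to the identity, an object is inverted by the telescope construction [Ro, Corollary 2.22]. Thus the functors $T^{-2n}\otimes F$ exhibit $\mathrm{MS}_S$ as the colimit of
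$$\mathcal C_2\xrightarrow{P^{\otimes2}\otimes-}\mathcal C_2\xrightarrow{P^{\otimes2}\otimes-}\cdots$$
in presentable categories. Equivalently, it is the limit along the right adjoints. Since $\mathcal C_2$ is a full subcategory of $\mathcal C$, we get
$$\operatorname{map}(E,E')\simeq\lim_n\operatorname{map}_{\mathcal C}(E_{2n},E'_{2n})\simeq\lim_n\operatorname{map}(T^{-2n}\otimes F(E_{2n}),E')$$
for all $E'$. The Yoneda lemma finishes the proof. ∎

Give $\mathcal C$ its standard t-structure, with homotopy sheaves $\pi_a$. Since $P$ is connective, $\sigma$ induces maps $P\otimes\tau_{\ge a}E_n\to\tau_{\ge a}E_{n+1}$.

**Lemma 5.2.** *The natural map $\operatorname{colim}_nT^{-n}\otimes M(\Omega^\infty\tau_{\ge1}E_n)\to E$ is an equivalence.*

*Proof. Step 1: connective covers.* Put $\Psi^a=\operatorname{colim}_nT^{-n}\otimes F(\tau_{\ge a}E_n)$. By Lemma 5.1, $\operatorname{colim}_{a\to-\infty}\Psi^a=E$. The cofibre of $\Psi^{a+1}\to\Psi^a$ is $\operatorname{colim}_nT^{-n}\otimes F(\Sigma^a\pi_aE_n)$. Its transition maps are induced by
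$$\bar\sigma\colon P\otimes\Sigma^a\pi_aE_n\to\Sigma^a\pi_aE_{n+1}.$$

By (M2) and adjunction, $\sigma$ factors in $\mathcal C$ through
$$\partial\otimes\mathrm{id}\colon P\otimes E_n\to\Sigma\Sigma^\infty\mathbb G_m\otimes E_n.$$
Hence $P\otimes\tau_{\ge a}E_n\to E_{n+1}$ factors through an $(a+1)$-connective object, and is zero on $\pi_a$. The map $P\otimes\tau_{\ge a}E_n\to P\otimes\Sigma^a\pi_aE_n$ is an isomorphism on $\pi_a$, so $\pi_a\bar\sigma=0$.

A map from an $a$-connective object to an $a$-truncated object is determined by its effect on $\pi_a$. So $\bar\sigma$ is null. Thus all the maps $\Psi^{a+1}\to\Psi^a$ are equivalences, and $\Psi^1\simeq E$.

*Step 2: spaces.* For $a\geq 0$ put $Y_{n,a}=\Omega^\infty\Sigma^a\tau_{\ge1}E_n$. We have
$$\tau_{\ge1}E_n=\operatorname{colim}_a\Sigma^{-a}\Sigma^\infty Y_{n,a},$$
compatibly with the maps $\sigma\colon\mathbb P^1\wedge Y_{n,a}\to Y_{n+1,a}$. It suffices to show that, for each $a$, the maps $\Sigma Y_{n,a}\to Y_{n,a+1}$ induce an equivalence on $\operatorname{colim}_nT^{-n}\otimes M(-)$.

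The sheaf $Y_{n,a+1}$ is the bar construction on $Y_{n,a}$. Since $\sigma$ comes from a map of spectra, it acts on bar constructions by the simplicial map
$$(t;y_1,\dots,y_j)\mapsto(\sigma(t,y_1),\dots,\sigma(t,y_j)).$$
The skeletal filtration has first stage $\Sigma Y_{n,a}$ and $j$-th quotient $\Sigma^jY_{n,a}^{\wedge j}$. On that quotient, the structure map factors through the diagonal $\mathbb P^1\to(\mathbb P^1)^{\wedge j}$.

For $j\ge2$, this diagonal is null in $\mathrm{MS}$ by Lemma 2.1. So the quotients with $j\ge2$ vanish in the colimit over $n$, as required. ∎

**Proof of Theorem A.** We work over $\mathbb Z$. Put $E^{(m)}=T^{2-4m}\otimes\mathrm{KO}$. The colimit of these objects along $\beta$ is $T^2\otimes\mathrm{KO}[\beta^{-1}]$. Lemma 5.2 is natural in $E$, so
$$T^2\otimes\mathrm{KO}[\beta^{-1}]\simeq\operatorname{colim}_{(m,n)\in\mathbb N^2}T^{-4n}\otimes M\big(\Omega^\infty\tau_{\ge1}E^{(m)}_{4n}\big).$$
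The diagonal is cofinal in $\mathbb N^2$, and $E^{(n)}_{4n}\simeq\mathrm{GW}^{[2]}$. Hence
$$T^2\otimes\mathrm{KO}[\beta^{-1}]\simeq\operatorname{colim}_nT^{-4n}\otimes M\big(\Omega^\infty\tau_{\ge1}\mathrm{GW}^{[2]}\big).$$

Let $U$ be affine. Every nondegenerate alternating form on $U$ is an orthogonal summand of a standard symplectic form. By (K1) and the group completion theorem, the natural map from $B\mathrm{Sp}(U)$ to the base component of $\Omega^\infty\mathrm{GW}^{[2]}(U)$ is a homology isomorphism. It therefore induces an equivalence on suspension spectra. Nisnevich sheaves are determined on affines, so sheafifying gives
$$M(B\mathrm{Sp})\simeq M\big(\Omega^\infty\tau_{\ge1}\mathrm{GW}^{[2]}\big).$$
This proves the formula in Theorem A.

The spectrum $M(B\mathrm{Sp})$ is a retract of $\operatorname{colim}_nM(B\mathrm{Sp}_{2n,+})$, so it is even by Theorem C. Hence $\mathrm{KO}[\beta^{-1}]$ is even. Finally, $\mathrm{KW}[\beta^{-1}]$ is the colimit along $\eta$ of the objects $\Sigma^jT^{-j}\otimes\mathrm{KO}[\beta^{-1}]$, so it is cellular. ∎

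## 6. The obstruction in characteristic two

**Lemma 6.1.** *If $E\in\mathrm{MS}_S$ is $\mathbb A^1$-invariant and $N$ is lisse, then $E\otimes N$ is $\mathbb A^1$-invariant.*

*Proof.* Invariance of $E$ means that $E\to\underline{\mathrm{Hom}}(M(\mathbb A^1_+),E)$ is an equivalence. If $N$ is dualizable, then $E\otimes N=\underline{\mathrm{Hom}}(N^\vee,E)$ inherits this property. The general case follows because $\mathbb A^1$-invariant objects are closed under colimits. ∎

Now let $S$ be the spectrum of a field or a Dedekind domain. Put
$$I=L_{\mathbb A^1}\mathbf 1,\qquad Q=\operatorname{cofib}(\mathrm{KO}\to\mathrm{KO}[\beta^{-1}]).$$
We need two known results.

**Stable connectivity** ([Mo] over fields, [Dr] in general). Over a noetherian base of dimension $d$, the Nisnevich sheaf associated with
$$U\mapsto[\Sigma^i\Sigma^\infty_{\mathbb P^1}U_+,\ \mathbb G_m^{\wedge n}]_{\mathrm{SH}}$$
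vanishes for $i<-d$ and all $n$. For our $S$, it follows that $I_n\in\mathcal C_{\ge n-1}$.

**Comparison** [Sch, Theorem 1.2]. Let $U$ be an integral separated scheme, smooth and of finite type over a field or a Dedekind domain. The map from $n$-shifted genuine symmetric to $n$-shifted homotopy symmetric Grothendieck–Witt theory of $U$ is bijective on $\pi_i$ for $i\ge n-1$, and injective for $i=n-2$. By (K1), (K2) and Zariski descent, it follows that $Q_n\in\mathcal C_{\le n-2}$.

**Proposition 6.2.** *Over a field or a Dedekind domain, the unit $\mathbf 1\to\mathrm{KO}$ factors through $I$. Consequently, every $\mathrm{KO}$-module whose underlying motivic spectrum is lisse is $\mathbb A^1$-invariant.*

*Proof.* By the two bounds above, $\operatorname{map}_{\mathcal C}(I_n,Q_n)$ has no homotopy in degrees $\ge0$. Lemma 5.1 gives
$$\operatorname{map}(I,Q)\simeq\lim_n\operatorname{map}_{\mathcal C}(I_n,Q_n).$$
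Limits of spectra preserve this vanishing, so every map $I\to Q$ is null.

By (K3), $\mathrm{KO}[\beta^{-1}]$ is $\mathbb A^1$-invariant, so its unit extends over $I$. The extension therefore lifts to a map $g\colon I\to\mathrm{KO}$. The composite $\mathbf 1\to I\xrightarrow{g}\mathrm{KO}$ and the unit of $\mathrm{KO}$ have the same image in $\mathrm{KO}[\beta^{-1}]$. They are homotopic because $\pi_1(Q_0(S))=0$.

For a $\mathrm{KO}$-module $N$, the composite
$$N\to I\otimes N\xrightarrow{g\otimes\mathrm{id}}\mathrm{KO}\otimes N\to N$$
is thus the identity. If $N$ is lisse, then $I\otimes N$ is $\mathbb A^1$-invariant by Lemma 6.1. So is its retract $N$. ∎

The following fact is well known; compare [CHN, Example 6.3.2].

**Lemma 6.3.** *Over a field $k$ of characteristic 2, $\mathrm{KW}$ is not $\mathbb A^1$-invariant.*

*Proof.* Let $R$ be $k$ or $k[t]$. By (K1), the group $[M(\operatorname{Spec}R_+),T^4\otimes\mathrm{KW}]$ is the zeroth L-group of the corresponding theory. Since $R$ is regular, this is the cokernel of the hyperbolic map $K_0(R)\to\mathrm{GW}^{[4]}_0(R)$. The target is the Grothendieck group of nondegenerate quadratic forms over $R$.

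We have $K_0(k[t])=K_0(k)$. So $\mathbb A^1$-invariance of $\mathrm{KW}$ would make $\mathrm{GW}^{[4]}_0(k)\to\mathrm{GW}^{[4]}_0(k[t])$ surjective.

The form $x^2+xy+ty^2$ is nondegenerate over $k[t]$ and has Arf invariant $t$. Surjectivity would give $t=c+f^2+f$ for some $c\in k$ and $f\in k(t)$. This is impossible: $t-c$ has a simple pole at infinity, while any pole of $f^2+f$ has even order. ∎

**Proof of Theorem B.** If 2 is invertible on $S$, then $\mathrm{KO}\simeq\mathrm{KO}[\beta^{-1}]$, by (K2) and base change from $\mathbb Z[1/2]$. So (1) implies (2) by Theorem A.

The spectrum $\mathrm{KW}$ is a colimit of the objects $\Sigma^jT^{-j}\otimes\mathrm{KO}$, so (2) implies (3). Cellular objects are lisse, so (3) implies (4).

Suppose (4) holds and 2 is not invertible. Choose a map $\operatorname{Spec}k\to S$ with $k$ algebraically closed of characteristic 2. The pullback of $\mathrm{KW}$ to $k$ is a $\mathrm{KO}$-module whose underlying spectrum is lisse. By Proposition 6.2 it is $\mathbb A^1$-invariant, contradicting Lemma 6.3. So (4) implies (1).

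Finally, work over a field or a Dedekind domain. Let $E$ be a commutative $\mathrm{KO}$-algebra whose underlying spectrum is cellular. By Proposition 6.2, $E$ is $\mathbb A^1$-invariant. Since $L_{\mathbb A^1}$ is a symmetric monoidal localization, the space of $\mathrm{KO}$-algebra maps $L_{\mathbb A^1}\mathrm{KO}\to E$ is contractible. By (K3), the source is $\mathrm{KO}[\beta^{-1}]$, which is itself cellular by Theorem A. ∎
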